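\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate,amsmath}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bK}{{\mathbf K}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\fS}{\mathfrak S}

\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\Out}{{\operatorname{Out}}}
\newcommand{\Ind}{{\operatorname{Ind}}}
\newcommand{\IBr}{{\operatorname{IBr}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\SC}{{\operatorname{sc}}}
\newcommand{\St}{{\operatorname{St}}}
\newcommand{\Syl}{{\operatorname{Syl}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\PSU}{{\operatorname{PSU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}
\newcommand{\PSp}{{\operatorname{PSp}}}
\newcommand{\Spin}{{\operatorname{Spin}}}

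\let\eps=\epsilon
\let\ga=\gamma
\let\si=\sigma
\let\om=\omega
\let\vhi=\varphi

\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\norm#1#2{{\bf N}_{#1}(#2)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}

\begin{document}

\title[Trivial constituents and Sylow normalisers]{Trivial modular constituents in the principal block\\ and Sylow normalisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $p>3$ a prime. We prove that $d_{\chi1_G}=1$ for
all irreducible characters $\chi$ of degree prime to $p$ in the principal
$p$-block if, and only if, the Sylow $p$-normalisers of $G$ have a normal
$p$-complement. Malle and Rizo obtained this, together with its analogue for the
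condition $d_{\chi1_G}\ne0$, under a hypothesis on the composition factors of
$G$. We show that the analogue is false in general: the group $\PSU_3(5^5).5$
violates it, and thereby also disproves a conjecture of Navarro and Tiep. The
analogue does hold if $p$ exceeds twice the Coxeter number of every composition
factor of Lie type in characteristic $p$, and this bound is sharp.
\end{abstract}


\maketitle

\section{Introduction}

Let $p$ be a prime and $G$ a finite group with Sylow $p$-subgroup $P$. For
$\chi\in\Irr(G)$ we write $\chi^\circ$ for the associated $p$-Brauer character and
$d_{\chi1_G}$ for the multiplicity of the trivial Brauer character in
$\chi^\circ$. As usual, $\Irr_{p'}(G)$ is the set of irreducible characters of
degree prime to $p$, and $B_0(G)$ is the principal $p$-block.
\medskip

Navarro and Tiep \cite{NT} conjectured that for $p>3$ each of the statements
``$d_{\chi1_G}\ne0$ for all $\chi\in\Irr_{p'}(G)$'' and ``$d_{\chi1_G}=1$ for all
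$\chi\in\Irr_{p'}(G)$'' is equivalent to $\norm GP=P$. In \cite{NT2} they
studied a related characterisation of $p$-nilpotent groups. Malle and Rizo
\cite{MR} then considered the following three conditions:
\begin{enumerate}[\rm(i)]
 \item $d_{\chi1_G}\ne0$ for all $\chi\in\Irr_{p'}(B_0(G))$;
 \item $d_{\chi1_G}=1$ for all $\chi\in\Irr_{p'}(B_0(G))$;
 \item $\norm GP=P\times K$ for some subgroup $K$.
\end{enumerate}
For $p>3$ they proved these to be equivalent, provided that every non-abelian
composition factor $S$ of $G$ of order divisible by $p$ has their
\emph{Property~$(*)$}: whenever $S\le H\le\Aut(S)$ and $H/S$ is a $p$-group, some
$\chi\in\Irr_{p'}(B_0(H))$ satisfies $d_{\chi1_H}=0$. They asked whether all
simple groups have this property. As in \cite{NT,NT2}, the groups of Lie type in
characteristic $p$ remained open, apart from the symplectic groups and certain
linear and unitary groups.

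Here we determine which of the equivalences hold without any hypothesis on the
composition factors. Our main result is:

\begin{thmA}
 Let $p>3$. Conditions {\rm(ii)} and {\rm(iii)} are equivalent for every finite
 group~$G$.
\end{thmA}

This proves one half of the conjecture from \cite{NT}.

\begin{corB}
 Let $p>3$ and let $G$ be a finite group. Then $d_{\chi1_G}=1$ for all
 $\chi\in\Irr_{p'}(G)$ if and only if $\norm GP=P$.
\end{corB}

The other half of that conjecture is false, and the question of Malle and Rizo
has a negative answer.

\begin{thmC}
 Let $p=5$ and $f=5^a$ with $a\ge1$. Let $H$ be the extension of $\PSU_3(5^f)$ by
 a field automorphism of order $f$. Then $d_{\chi1_H}\ne0$ for all
 $\chi\in\Irr_{p'}(H)$, but the Sylow $p$-normalisers of $H$ have no normal
 $p$-complement. In particular $\PSU_3(5^f)$ does not have Property~$(*)$, and
 {\rm(i)} does not imply {\rm(iii)}.
\end{thmC}

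Condition (i) can be retained when $p$ is large compared with the Lie rank.

\begin{thmD}
 Let $p>3$. A simple group of Lie type in characteristic $p$ with Coxeter number
 $h$ has Property~$(*)$ if $p>2h$. Hence {\rm(i)}, {\rm(ii)} and {\rm(iii)} are
 equivalent for any finite group whose composition factors of Lie type in
 characteristic $p$ all satisfy $p>2h$.
\end{thmD}

Here $h$ is the Coxeter number of the underlying algebraic group. The examples in
Theorem~C have $p=2h-1$, so the bound cannot be lowered. We do not know whether
Property~$(*)$ fails for some simple group for each prime $p\ge7$.

Since Property~$(*)$ can fail, Theorem~A needs a substitute for it. We show that
a simple group of Lie type in characteristic $p$ always has a suitably invariant
character $\tau$ of $p'$-degree with $d_{\tau1_S}\not\equiv1\pmod p$. Condition
(ii) does not pass to normal subgroups in an evident way, so we also need a new
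reduction. Through \cite{MR}, our results on arbitrary finite groups depend on
the classification of finite simple groups.
\medskip

\noindent
{\bf Structure of the paper.}
Section~\ref{sec:simple} deals with groups of Lie type in their defining
characteristic. It contains the first assertion of Theorem~D
(Proposition~\ref{prop:large}), the proof of Theorem~C, and the substitute for
Property~$(*)$ (Theorem~\ref{thm:cong}). In Section~\ref{sec:red} we carry out
the reduction and complete the proofs of Theorem~A, Corollary~B and Theorem~D.

\section{Almost simple groups}   \label{sec:simple}

\subsection{The set-up}
Throughout this section, $p>3$ and $S$ is a simple group of Lie type in
characteristic $p$. Choose a simple algebraic group $\bG$ of adjoint type, and a
Frobenius map $F$ for an $\FF_q$-structure with $q=p^f$, such that $S=[G,G]$ for
$G=\bG^F$. Let $\bG_\SC$ be the simply connected cover, so that $S$ is a central
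quotient of $G_\SC=\bG_\SC^F$, and let $\bG^*$ be the (simply connected) dual
group of $\bG$.

Write $f=p^af_0$ with $p\nmid f_0$ and put $q_0=p^{f_0}$. As $p>3$, we have
$F=F_0^{p^a}$ for a Frobenius map $F_0$ belonging to an $\FF_{q_0}$-structure. It
induces an automorphism $\ga$ of order $p^a$ of $G$ and of $S$, which generates a
Sylow $p$-subgroup of $\Out(S)$. By \cite[Cor.~3.1.4]{GLS},
\begin{equation}   \label{eq:cent}
 \cent{\Aut(S)}U\le U\qquad\text{for }U\in\Syl_p(S).
\end{equation}

\begin{lem}   \label{lem:star}
 The group $S$ has Property~$(*)$ if and only if some $\ga$-invariant
 $\tau\in\Irr_{p'}(S)$ satisfies $d_{\tau1_S}=0$.
\end{lem}

\begin{proof}
Up to conjugacy, the groups $H$ to be considered lie between $S$ and
$S\langle\ga\rangle$. The members of $\Irr_{p'}(H)$ are the extensions $\chi$ of
the $H$-invariant $\tau\in\Irr_{p'}(S)$, and $d_{\chi1_H}=d_{\tau1_S}$ since
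$H/S$ is a $p$-group. By~\eqref{eq:cent}, $B_0(H)$ is the only block of maximal
defect, so it contains all of them.
\end{proof}

For a character $\chi$ of $G$ let $d(\chi)$ be the multiplicity of $1_S$ in
$(\chi_S)^\circ$. Thus $d(\chi)=[\Phi_0,\chi]$, where $\chi$ is pulled back to
$G_\SC$ and $\Phi_0$ is the character of the projective cover of the trivial
$G_\SC$-module.

For semisimple $s\in\bG^{*F}$ let $\chi_s\in\Irr(G)$ be the corresponding
semisimple character; see \cite[Ch.~14]{DM} and \cite[\S2.6]{GM}. It has degree
prime to $p$, and it is $\ga$-invariant exactly when the class of $s$ is
$F_0$-stable \cite[Prop.~7.2]{Ta}. It restricts irreducibly to $S$ if $s$ is not
conjugate to $sz$ for any $1\ne z\in\bZ(\bG^*)$.

Let $X$ be the weight lattice of $\bG_\SC$, $\Lambda$ the root lattice, $W$ the
Weyl group and $\rho$ the sum of the fundamental weights $\om_i$. Then $F$ acts
on $X$ as $q\delta$ for a diagram automorphism $\delta$. We view
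$\phi=\sum_\eta\phi\{\eta\}e^\eta\in\ZZ[X]^W$ as a virtual Brauer character of
$G_\SC$. We write $\phi^{(i)}$ for the result of multiplying all its weights by
$p^i$, and set $\phi^{[f]}=\phi^{(0)}\phi^{(1)}\cdots\phi^{(f-1)}$.

Each $\si\in W\delta$ determines a maximal torus $T_\si$ of $G_\SC$ with
character group $X/(q\si-1)X$. A semisimple class $(s)$ of $\bG^*$ corresponds to
the $W$-orbit of a coset $x+\Lambda$ with $x\in\Lambda\otimes\ZZ_{(p)}$, and the
order of $s$ modulo $\bZ(\bG^*)$ is the order of $x+X$. For $s\in\bG^{*F}$ put
$$\Sigma=\{\si\in W\delta\mid (q\si-1)x\in\Lambda\},\qquad
  N_\si(\phi,x)=\sum_{z\in x+X}\phi\{q\si z-z\}\quad(\si\in\Sigma).$$
So $N_\si(\phi,x)$ is the multiplicity of the character
$\theta_\si=(q\si-1)x$ of $T_\si$ in $\phi$. Let $\eps_{\bG}$, $\eps_\si$ and
$\eps_s$ be the signs $(-1)^{\FF_q\text{-rank}}$ of $\bG$, of the torus and of
$\cent{\bG^*}s$. On $G_\SC$ the character $\chi_s$ is $\eps_{\bG}\eps_s$ times the
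average of the Deligne--Lusztig characters $R_{T_\si}(\theta_\si)$ over
$\si\in\Sigma$. For the Steinberg character $\St$ we have
$\St\cdot R_{T_\si}(\theta)=\eps_{\bG}\eps_\si\Ind_{T_\si}^{G_\SC}\theta$ by
\cite[Cor.~12.18]{DM}. Therefore
\begin{equation}   \label{eq:mult}
 [\St\cdot\phi,\chi_s]=\frac{\eps_s}{|\Sigma|}\sum_{\si\in\Sigma}\eps_\si
 N_\si(\phi,x).
\end{equation}
This way of pairing projective characters with Deligne--Lusztig characters is
classical; see \cite{Ja81,Hu06}.

\subsection{Large primes}
Let $\|\cdot\|$ be the norm on $X\otimes\mathbb R$ whose unit ball is the convex
hull of $W\rho$. It is invariant under $W$ and $\delta$.

\begin{lem}   \label{lem:norm}
 Every $0\ne\om\in X$ satisfies $\|\om\|\ge2/h$.
\end{lem}

\begin{proof}
We may assume that $\om-\om_i$ is dominant for some $i$. Let $w$ be the longest
element in the stabiliser of $\om_i$. Then $\rho+w\rho=k\om_i$ with
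$k=1+\langle\rho,w\alpha_i^\vee\rangle\le h$, where $\alpha_i$ is the $i$th simple
root. The $i$th fundamental coweight $y$ is fixed by $w$, so
$$2\langle\rho,y\rangle=k\langle\om_i,y\rangle\le h\langle\om,y\rangle
  \le h\,\|\om\|\,\langle\rho,y\rangle.\qedhere$$
\end{proof}

\begin{prop}   \label{prop:large}
 If $p>2h$, then $d(\chi_s)=0$ for every $s\in\bG^{*F}$ of order~$2$ modulo
 $\bZ(\bG^*)$, and $S$ has Property~$(*)$.
\end{prop}

\begin{proof}
Let $\St_1$ be the simple $\bG_\SC$-module of highest weight $(p-1)\rho$, and let
$Q$ be the direct summand of $\St_1\otimes\St_1$ belonging to the linkage class
of $0$; see \cite[II.6--7]{Ja03}. The set of $\eta\in X$ with
$p\rho+\eta\in W\rho+p\Lambda$ is $W$-stable. Let $\psi$ be the part of the formal
character of $\St_1$ supported on this set. By Brauer's tensor product formula,
$Q$ has character $\operatorname{ch}\St_1\cdot\psi$. Every weight $\eta$ of $\psi$
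satisfies
$$\|\eta\|\le p-1\quad\text{and}\quad\eta\in W\rho+pX.$$
The tensor product of the first $f$ Frobenius twists of $Q$ is a direct summand
of the tensor square of the Steinberg module of $G_\SC$, hence projective for
$G_\SC$. It maps onto the trivial module, since $Q$ does. So
$d(\chi_s)\le[\St\cdot\psi^{[f]},\chi_s]$, and by~\eqref{eq:mult} it suffices to
show that $N_\si(\psi^{[f]},x)=0$ for all $\si\in\Sigma$.

Otherwise there are $z\in\frac12X\setminus X$ and weights $\eta_i$ of $\psi$ with
$q\si z-z=\sum_{i<f}p^i\eta_i$. Then $q\|z\|\le\|z\|+q-1$, whence $\|z\|\le1$.
Moreover $2(z+\eta_0)\in pX$, so $2(z+w\rho)=p\om$ for some $w\in W$ and
$\om\in X$. Here $\om\ne0$ since $z\notin X$. But $\|\om\|\le4/p<2/h$, contrary to
Lemma~\ref{lem:norm}.

Finally, $s$ can be chosen in $\bG^{*F_0}$. Then $\chi_s$ is $\ga$-invariant, and
so is one of its constituents on $S$, as their number is prime to $p$. Now apply
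Lemma~\ref{lem:star}.
\end{proof}

\subsection{Type $A_2$ in characteristic 5}
In this subsection $\bG_\SC=\SL_3$ and $p=5$. We write $(i,j)=i\om_1+j\om_2$, and
$m(i,j)\in\ZZ[X]^W$ for the sum over the $W$-orbit of this weight. We also use
triples $[u,v,w]$, taken modulo multiples of $[1,1,1]$, on which $W=\fS_3$ acts by
permutations; thus $(i,j)=[i+j,j,0]$. A vector has norm at most~$1$ when each of
its three coordinates is within $1$ of their mean. Its \emph{spread} is the
largest difference between two coordinates. Put $\psi=m(4,4)+m(1,1)$ and
$$\begin{aligned}
 \xi(\om_1,\om_1)&=m(0,4),&\qquad\xi(\om_1,\om_2)&=m(3,0),\\
 \xi(\om_2,\om_2)&=m(4,0),&\qquad\xi(\om_2,\om_1)&=m(0,3).
\end{aligned}$$
The weights of $\psi$ are the permutations of $[1,0,-1]$ and $[4,0,-4]$. Each
weight of a $\xi(\nu,\nu')$ has two equal coordinates and spread at most~$4$. Set
$$\beta=\sum\ \prod_{i=0}^{f-1}\xi(\nu_i,\nu_{i+1})^{(i)},$$
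summed over all $\nu_0,\ldots,\nu_f\in\{\om_1,\om_2\}$ with $\nu_f=\delta\nu_0$.

The next lemma is a direct application of a formula of Chastkofsky and Jantzen.
For $\SU_3(p)$ compare \cite{Hu90}.

\begin{lem}   \label{lem:pim}
 The character $\Phi_0$ differs from $\St\cdot(\psi^{[f]}-\beta)$ by a multiple
 of $\St$.
\end{lem}

\begin{proof}
We use two known results, for which see \cite[Ch.~9--11]{Hu06}. Let $L(\mu)$ be
the simple $\SL_3$-module of highest weight $\mu$. First, for
$\mu=(4-j,4-i)$ with $0\le i,j\le4$, the projective cover $\hat Q(\mu)$ of
$L(\mu)$ for $\bG_1\mathbf T$ (the first Frobenius kernel extended by the torus)
has character $\operatorname{ch}\St_1\cdot\psi_\mu$, where
$$\psi_\mu=m(i,j)\ \text{ if }i+j\le5,\qquad
  \psi_\mu=m(i,j)+m(5-j,5-i)\ \text{ otherwise}.$$
So $\psi_0=\psi$. Second, let $\lambda=\sum5^i\lambda_i$ be $q$-restricted, with
$5$-restricted $\lambda_i$, and let $\Phi_\mu$ be the projective indecomposable
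character of $G_\SC$ belonging to the $q$-restricted weight $\mu$. Then, by
\cite{Ch81,Ja81},
$$\St\cdot\prod_i\psi_{\lambda_i}^{(i)}=\sum_\mu c_{\lambda\mu}\Phi_\mu,\qquad
 c_{\lambda\mu}=\sum_{\nu\text{ dominant}}
 \big(L(\mu)\otimes L(\nu):L(\lambda+q\delta\nu)\big).$$
By Steinberg's tensor product theorem,
$$c_{\lambda\mu}=\sum\ \prod_{i=0}^{f-1}
  \big(L(\mu_i)\otimes L(\nu_i):L(\lambda_i+5\nu_{i+1})\big),$$
summed over sequences of dominant weights with $\nu_f=\delta\nu_0$. Write
$|(i,j)|=i+j$. In a non-zero term we have
\begin{equation}   \label{eq:height}
 |\lambda_i|+5|\nu_{i+1}|\le|\mu_i|+|\nu_i|\le8+|\nu_i|\qquad\text{for all }i.
\end{equation}
Also $\nu_i=0$ forces $\nu_{i+1}=0$. So either all $\nu_i$ vanish, which
contributes $\Phi_\lambda$, or none does.

Let $\lambda=0$. By~\eqref{eq:height} all $|\nu_i|\le2$. If one of them equals $2$
then all do, and all $\mu_i=(4,4)$, so that $\Phi_\mu=\St$. There remain the
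sequences in $\{\om_1,\om_2\}$. Multiplying out gives
$$\psi\cdot m(1,0)=m(0,4)\,m(5,0)+m(3,0)\,m(0,5)+\big(m(4,3)+m(2,1)\big)
  +m(1,0)+m(0,2),$$
where the last three summands are of the form $\psi_\mu$. The dual identity
describes $\psi\cdot m(0,1)$. Now the multiplicity of $\hat Q(\mu)\otimes5\kappa$
in $\hat Q(0)\otimes L(\nu)^*$ equals that of the one-dimensional module
$-5\kappa$ as a $\bG_1\mathbf T$-composition factor of $L(\mu)\otimes L(\nu)$.
Hence, for $\nu,\nu'\in\{\om_1,\om_2\}$, there is exactly one $5$-restricted $\mu$
such that $L(5\nu')$ occurs in $L(\mu)\otimes L(\nu)$. It occurs once, and
$\psi_\mu$ is dual to $\xi(\nu,\nu')$. Note that $|\mu|\ge4$.

Since dualising permutes the sequences $(\nu_i)$, we find that
$\St\cdot\psi^{[f]}$ is, modulo $\St$, the sum of $\Phi_0$ and one $\Phi_\mu$ for
each summand $\prod\psi_{\mu_i}^{(i)}$ of $\beta$. Finally,
apply~\eqref{eq:height} with such a $\mu$ in the role of $\lambda$. As all
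$|\lambda_i|\ge4$, a non-zero sequence has all $|\nu_i|=1$ and can only
contribute to $\St$. So $\St\cdot\prod\psi_{\mu_i}^{(i)}$ equals $\Phi_\mu$ modulo
$\St$.
\end{proof}

Thus $d(\chi_s)$ is given by~\eqref{eq:mult} with $\phi=\psi^{[f]}-\beta$.

\begin{lem}   \label{lem:inv}
 Let $s\in\bG^{*F}$ be an involution. Then $d(\chi_s)\in\{0,2\}$, and
 $d(\chi_s)=2$ if $S=\PSU_3(5^f)$ with $f$ odd.
\end{lem}

\begin{proof}
Take $x=\frac12[1,-1,0]$ and $r=(1\,2)\in W$. Then $\Sigma=\{1,r\}$ in the linear
case and $\Sigma=\{-1,-r\}$ in the unitary case, and the two signs $\eps_\si$ are
opposite. For $z\in x+X$ the first two coordinates of $2z$ have the same parity,
and the third has the other parity.

Suppose that $q\si z-z$ is a weight of $\beta$. Then $z$ has spread at most $1$,
and two coordinates of $2z$ are congruent modulo $5$. They must be equal, so
$rz=z$. Such $z$ contribute equally to both terms in~\eqref{eq:mult}, and so
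$\beta$ contributes nothing.

Now let $q\si z-z=\sum5^i\eta_i$ with weights $\eta_i$ of $\psi$. Define $z_0=z$
and $z_{i+1}=(z_i+\eta_i)/5$. Then $z_f=\si z$, and all $z_i$ lie in $x+X$ and
have norm at most $1$. Since $2z_i+2\eta_i\in5X$, the coordinates of $2z_i$ form,
in some order, a progression with difference $2$ modulo $5$. This leaves only
$$2z_i\in\{\pm[3,1,0],\ \pm[1,3,0]\},$$
a regular orbit of $\langle-1,r\rangle$. For $2z_i=[3,1,0]$ the possible $\eta_i$
are $[0,1,-1]$ and $[0,-4,4]$. They give $2z_{i+1}=[1,1,0]$, which is not in the
list, and $2z_{i+1}=-[1,3,0]$. By symmetry $z_{i+1}=-rz_i$ in all cases. Hence
$N_\si(\psi^{[f]},x)$ equals $4$ if $\si=(-r)^f$, and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem C]
Here $q_0=5$ and $H=S\langle\ga\rangle$. Choose an $F_0$-stable Borel subgroup and
maximal torus, and let $U$ be the corresponding Sylow subgroup of $S$. The
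$\ga$-fixed points on the torus give a cyclic subgroup of $S$ of order $8$. It
normalises $P=U\langle\ga\rangle$ and, by~\eqref{eq:cent}, does not centralise it.
So $\norm HP$ has no normal $5$-complement.

As in Lemma~\ref{lem:star}, we must show that $d_{\tau1_S}\ne0$ for every
$\ga$-invariant $\tau\in\Irr_{5'}(S)$. There are one or three characters of $G$
above $\tau$, so one of them is $\ga$-invariant. Having degree prime to the good
prime $5$, it is semisimple, and hence equals $\chi_s$ for some
$s\in\bG^{*F_0}=\SU_3(5)$. It suffices to prove $d(\chi_s)\ne0$. Let $n$ be the
order of $s$ modulo the centre. If $n=1$ then $\tau=1_S$. If $n=2$ then $s$ is an
involution up to a central factor, and Lemma~\ref{lem:inv} applies.

Let $n\ge3$, so that $s$ is regular. Choose $\si_0\in W\delta=-W$ with
$(5\si_0-1)x\in\Lambda$. Then $\Sigma=\{\si\}$ with $\si=\si_0^f$, and
$d(\chi_s)=N_\si(\psi^{[f]}-\beta,x)$. Define matrices $A$ and $B$, indexed by
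$x+X$ and by $\{\om_1,\om_2\}\times(x+X)$, by
$$A_{z,z'}=\psi\{5\si_0z'-z\},\qquad
  B_{(\nu,z),(\nu',z')}=\xi(\nu,\delta\nu')\{5\si_0z'-z\}.$$
Given an expression $q\si z-z=\sum5^i\eta_i$ with $\eta_i\in X$, put $z_0=z$ and
$5\si_0z_{i+1}=z_i+\si_0^{-i}\eta_i$. Then $z_f=z_0$ and all $z_i$ lie in $x+X$.
Now $\psi$ is invariant under $\si_0$, while $\si_0$ sends $\xi(\nu,\nu')$ to
$\xi(\delta\nu,\delta\nu')$. So, after replacing $\nu_i$ by $\delta^i\nu_i$ in the
definition of $\beta$, the terms of $N_\si$ correspond to closed walks of
length~$f$, and
\begin{equation}   \label{eq:trace}
 d(\chi_s)=\tr A^f-\tr B^f.
\end{equation}
Closed walks stay in a bounded set, so we may regard $A$ and $B$ as finite integer
matrices. Since $f$ is a power of $5$, it follows that
$$d(\chi_s)\equiv\tr A-\tr B\pmod5.$$

The right hand side is the multiplicity of $\theta=(5\si_0-1)x$ in the image of
$m(4,4)+m(1,1)-m(3,0)-m(0,3)$ in the group ring of $X/(5\si_0-1)X$. Note that
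$\theta$ has order $n$ and lies in the image of $\Lambda$. Up to conjugacy there
are three choices for $\si_0$. If $\si_0=-1$, the image of $\Lambda$ in $X/6X$
consists of $0$, three elements of order $2$, two of order $3$ (the doubles of the
roots) and six of order $6$ (the roots). If $-\si_0$ is $(1\,2)$ or a suitable
$3$-cycle, then $[u,v,w]\mapsto u-5v+4w$ identifies $X/(5\si_0-1)X$ with $\ZZ/24$
or $\ZZ/21$, respectively. The weights of $m(4,4)$, of $m(1,1)$ and of
$m(3,0)+m(0,3)$ are then sent to
$$\{\pm12,\pm24,\pm36\},\qquad\{\pm3,\pm6,\pm9\},\qquad\{\pm3,\pm12,\pm15\}.$$
So $n\in\{3,4,6,7,8\}$, and the multiplicities of $\theta$ are as follows.
$$\begin{array}{c|ccccc}
 n&3&4&6&7&8\\ \hline
 m(4,4)&3&0&0&1&0\\
 m(1,1)&0&1&1&1&1\\
 m(3,0)+m(0,3)&0&0&0&1&1\\ \hline
 \tr A-\tr B&3&1&1&1&0
\end{array}$$
This settles all cases except $n=8$.

In that case $\si_0=-(1\,2)$. The group $\langle-1,(1\,2)\rangle$ preserves
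$\psi^{[f]}$ and $\beta$, and permutes the four possible $\theta$ transitively.
So we may assume that $x+X$ contains $y=\frac18[1,3,4]$. It also contains
$y'=\frac18[17,11,4]$, and
$$5\si_0y-y=[0,1,-1],\quad 5\si_0y'-y=[0,-4,4],\quad 5\si_0y-y'=[-1,1,0]$$
are weights of $\psi$. As $f\ge5$, we get
$$\tr A^f\ \ge\ \tr\begin{pmatrix}1&1\\1&0\end{pmatrix}^{\!f}\ \ge\ 11.$$

Next consider a closed walk for $B$. Each $z$ on it has spread at most $1$, so
$8z$ is one of $[1,3,4]$, $[9,3,4]$ and $[9,11,4]$. Also, two coordinates of $8z$
are congruent modulo $5$, which leaves $c=\frac18[9,3,4]$ and
$c'=\frac18[9,11,4]$. Neither $5\si_0c'-c=[-8,-6,-3]$ nor
$5\si_0c'-c'=[-8,-7,-3]$ has two equal coordinates, so the walk stays at $c$. The
weight $5\si_0c-c=[0,-3,0]$ occurs only in $\xi(\om_2,\om_1)$. Hence
$\tr B^f=1$, and~\eqref{eq:trace} gives $d(\chi_s)\ge10$.
\end{proof}

The field automorphisms are essential here. For $f=1$ the table shows that the two
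characters of $\PSU_3(5)$ with $n=8$ have no trivial constituent, so this group
does have Property~$(*)$. As a check, for $f=1$ the multiplicities found above add
up to the degree given by Lemma~\ref{lem:pim}:
$$1+2\cdot21+3\cdot28+126+84+2\cdot144=625=5^3\,(12-6-1).$$

\subsection{A substitute for Property $(*)$}
We return to arbitrary $S$ and $p>3$.

\begin{thm}   \label{thm:cong}
 There is a $\ga$-invariant $\tau\in\Irr_{p'}(S)$ with
 $d_{\tau1_S}\not\equiv1\pmod p$.
\end{thm}

The proof rests on the well-known fact that the Alvis--Curtis dual of a
Gelfand--Graev character vanishes on $p$-regular elements. This yields linear
relations between decomposition numbers, to which only the $\ga$-invariant
characters contribute modulo~$p$. We first apply it to $S$ itself. The argument
for the indicators is of the kind used by Prasad \cite{Pr}.

\begin{prop}   \label{prop:FS}
 Theorem~\ref{thm:cong} holds if $\bG$ has type $G_2$, $D_4$, $F_4$ or $E_8$.
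\end{prop}

\begin{proof}
Let $U\in\Syl_p(S)$ come from an $F_0$-stable Borel subgroup and maximal torus.
For each $F$-orbit $i$ of simple roots, choose a $\ga$-invariant linear character
$\lambda_i$ of $U$ which is non-trivial on the root subgroup belonging to $i$ and
trivial on those belonging to the other orbits. Put
$$\Xi=\Ind_U^S\prod_i(1_U-\lambda_i)
     =\sum_J(-1)^{|J|}\,\Ind_U^S\lambda_J,\qquad\lambda_J=\prod_{i\in J}\lambda_i.$$
Then $\Xi$ is $\ga$-invariant, it is supported on regular unipotent elements, and
$[\Xi,1_S]=1$. It is the part of the dual of a Gelfand--Graev character of $G_\SC$
which is trivial on the centre. So its constituents have $p'$-degree, occur with
multiplicity $\pm1$, and lie in distinct rational Lusztig series
\cite[Ch.~14]{DM}.

In the types considered, the sum of the fundamental coweights lies in the coroot
lattice. Its value at $-1$ gives an involution $u\in S$ which normalises $U$ and
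inverts all $\lambda_J$. Thus $\Ind_U^{U\langle u\rangle}\lambda_J$ comes from a
dihedral quotient, and every $\Ind_U^S\lambda_J$ is afforded by a real
representation. As $-1\in W$, every rational Lusztig series is stable under
complex conjugation, so each constituent $\tau$ of $\Xi$ is real-valued. It has
odd multiplicity in some $\Ind_U^S\lambda_J$, and therefore has Frobenius--Schur
indicator $+1$.

A regular unipotent element of $S$ has a unique square root, because its
centraliser is a $p$-group. The number of square roots is the sum of the
irreducible characters weighted by their indicators. Pairing this function with
$\Xi$, and pairing the projective cover of $1_S$ with $\Xi$, we obtain
$$\sum_{\tau\in\Irr(S)}[\Xi,\tau]=[\Xi,1_S]=1,\qquad
  \sum_{\tau\in\Irr(S)}[\Xi,\tau]\,d_{\tau1_S}=0.$$
Modulo $p$, both sums may be restricted to the $\ga$-invariant $\tau$. The claim
follows.
\end{proof}

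For most other types we induce the relation from a Levi subgroup.

\begin{lem}   \label{lem:levi}
 Let $\bL^*$ be an $F_0$-stable Levi subgroup of $\bG^*$ with an $F_0$-stable
 normal subgroup $\bK\cong\SL_2$. Let $c\in\bZ(\bL^*)^\circ$ be such that $c\bK$
 is $F_0$-stable. Assume that for every $F_0$-fixed semisimple $t\in c\bK$:
 \begin{enumerate}[\rm(a)]
  \item $\cent{\bG^*}t\le\bL^*$;
  \item $t$ is not conjugate in $\bG^*$ to $tz$ for any $1\ne z\in\bZ(\bG^*)$.
 \end{enumerate}
 Then Theorem~\ref{thm:cong} holds for $S$.
\end{lem}

\begin{proof}
Let $\bL\le\bG$ be an $F_0$-stable Levi subgroup dual to $\bL^*$, and $L=\bL^F$.
Consider
$$\Theta=\sum_{(t)}\eps(t)\,\chi_t^L,$$
where $(t)$ runs over the $F$-stable semisimple $\bL^*$-classes in $c\bK$, and
$\chi_t^L$ is the semisimple character of $L$. Here $\eps(t)=-1$ if $\cent\bK t$
is a non-split torus, and $\eps(t)=1$ otherwise.

We claim that $\Theta$ vanishes on $p$-regular elements. Let $\bar\bL$ be the
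quotient of $\bL$ by all its simple components other than the one corresponding
to $\bK$. It is dual to $\bK\bZ(\bL^*)^\circ$, so it has semisimple rank one and
connected centre. Put $\bar L=\bar\bL^F$. Let $\bar U\in\Syl_p(\bar L)$, and let
$\lambda$ be a non-trivial linear character of $\bar U$. Then
$\Ind_{\bar U}^{\bar L}(1-\lambda)$ is the sum of all semisimple characters of
$\bar L$, with the signs $\eps(t)$. Their central characters correspond
bijectively to the cosets $t\bK$. Hence $\Theta$ is inflated from
$\Ind_{\bZ(\bar L)\bar U}^{\bar L}\big(\zeta\times(1-\lambda)\big)$ for some
$\zeta\in\Irr(\bZ(\bar L))$, and the claim follows.

By \cite[Cor.~12.18]{DM}, $R_L^G\Theta$ also vanishes on $p$-regular elements.
Extending $d$ linearly, we get
$$\sum_{(t)}\eps(t)\,d\big(R_L^G\chi_t^L\big)=0.$$
The summands are integers, constant on the orbits of $\ga$. Modulo $p$ we may
therefore keep only the $F_0$-stable classes, and take $t$ to be $F_0$-fixed. For
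these, $R_L^G\chi_t^L=\eps_{\bG}\eps_{\bL}\chi_t$ by~(a), and $\chi_t$ restricts
to a $\ga$-invariant member of $\Irr_{p'}(S)$ by~(b). If the theorem failed, then
$\sum\eps(t)\equiv0\pmod p$, summed over the $F_0$-stable classes.

Since $p^a$ is odd, a torus of $\bK$ is split for $F$ exactly when it is split for
$F_0$. Now $c^{-1}F_0(c)=\pm1\in\bK$. If the sign is $+$, we count the semisimple
classes of $\SL_2(q_0)$ and find
$$\sum\eps(t)=2+\frac{q_0-3}2-\frac{q_0-1}2=1.$$
If the sign is $-$, we count the pairs of eigenvalues $\{u,u^{-1}\}$ with
$u^{q_0}=-u$ or $u^{q_0}=-u^{-1}$, and find
$\sum\eps(t)=(q_0-1)/2-(q_0+1)/2=-1$. In either case we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
The groups $\PSp_{2n}(q)$, $n\ge1$, have Property~$(*)$ by \cite[Prop.~3.11]{NT}
(see \cite[\S2.3]{MR}), so Lemma~\ref{lem:star} applies. In type $A_2$ we use
Proposition~\ref{prop:large} if $p\ge7$. If $p=5$ we use Lemma~\ref{lem:inv} with
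$s\in\bG^{*F_0}$, noting that $\chi_s$ is irreducible on $S$ as
$|\bZ(\bG^*)|=3$. Types $G_2$, $D_4$, $F_4$ and $E_8$ are covered by
Proposition~\ref{prop:FS}. In the remaining cases we verify the assumptions of
Lemma~\ref{lem:levi}. We write $\eps=1$ for untwisted and $\eps=-1$ for twisted
groups.

First let $\bG^{*F_0}=\SL_4(\eps q_0)$. Let $u\in\overline\FF_p^\times$ have order
$q_0^2-1$, and put $u'=u^{\eps q_0}$. Then $u'\ne\pm u$ and $(uu')^2\ne1$. Let
$\bL^*$ be the centraliser of an $F_0$-stable torus such that $\bL^*$ is block
diagonal, with first block $\operatorname{GL}_2$ and second block a torus
containing an $F_0$-fixed element $g$ with eigenvalues $u,u'$. Let $c\bK$ be the
set of elements of $\bL^*$ with second block $g$. For an $F_0$-fixed $t\in c\bK$,
the eigenvalues of the first block are permuted by $v\mapsto v^{\eps q_0}$ and have
product $(uu')^{-1}\ne uu'$. So none of $\pm u,\pm u'$ is among them. This
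gives~(a), and shows that $-u$ is not an eigenvalue of $t$. Since every
non-trivial subgroup of $\bZ(\bG^*)$ contains $-1$, we also get~(b).

In the other cases let $\bK\cong\SL_2$ be the subgroup of $\bG^*$ belonging to the
highest root. The root spaces outside $\bK\cent{\bG^*}\bK$ span the tensor product
of the natural $\bK$-module with a non-zero $\cent{\bG^*}\bK$-module $M$. In
particular $\bK\cap\bZ(\bG^*)=1$. We take $c\in\cent{\bG^*}\bK^{F_0}$ of prime order
$\ell$ in the subgroup listed below, where $\ell$ is chosen by Zsigmondy's theorem
so that the given integer has order $e$ modulo $\ell$.
$$\begin{array}{l|l|c|c}
 \bG^{*F_0}&\text{subgroup containing }c&\text{integer}&e\\ \hline
 \SL_n(\eps q_0),\ n\ge5&\SL_{n-2}(\eps q_0)&\eps q_0&n-2\\
 \Sp_{2n}(q_0),\ n\ge3&\Sp_{2n-2}(q_0)&q_0&2n-2\\
 \Spin_{2n}^+(q_0),\ n\ge5&\SL_{n-2}(q_0)\le\Spin_{2n-4}^+(q_0)&q_0&n-2\\
 \Spin_{2n}^-(q_0),\ n\ge5&\Spin_{2n-4}^-(q_0)&q_0&2n-4\\
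 E_6(\eps q_0)_\SC&\SL_5(\eps q_0)\le\SL_6(\eps q_0)&\eps q_0&5\\
 E_7(q_0)_\SC&\Spin_8^-(q_0)\le\Spin_{12}^+(q_0)&q_0&8
\end{array}$$
In each case $e\ge3$ and $\ell\equiv1\pmod e$. So $\ell\ge5$ is a good prime, and it
divides neither $|\bK^{F_0}|$ nor $|\bZ(\bG^*)|$.

The element $c$ has no non-zero fixed vector on $M$. In the classical cases this
holds because $M$ is a sum of natural modules and their duals for the listed
subgroup. Let $\zeta$ be an eigenvalue of order $\ell$ of $c$ on the natural
module. In type $E_6$, $M$ is the third exterior power for $\SL_6$. The
eigenvalues of $c$ on it are $\zeta^{\pm((\eps q_0)^i+(\eps q_0)^j)}$, and these
differ from $1$ as $e$ is odd. In type $E_7$, $M$ is a half-spin module for
$\Spin_{12}$, and the squares of the eigenvalues are
$\zeta^{\pm1\pm q_0\pm q_0^2\pm q_0^3}$. These differ from $1$ because
$\pm1\pm\zeta_8\pm\zeta_8^2\pm\zeta_8^3$ has norm $8$, for $\zeta_8$ a complex
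primitive eighth root of unity.

Hence $\bL^*=\cent{\bG^*}c$ is a Levi subgroup with $\bK$ as a normal subgroup, and
$c\in\bZ(\bL^*)^\circ$ since $\ell\nmid|\bZ(\bG^*)|$. If $t=cy$ with
$y\in\bK^{F_0}$ semisimple, then $c$ is the $\ell$-part of $t$, which gives~(a). If
$t^g=tz$ with $z$ central, then comparing $\ell$-parts gives $g\in\bL^*$. So
$yz=y^g\in\bK$ and $z=1$. This is~(b).
\end{proof}

\section{The reduction}   \label{sec:red}

From now on $G$ is again an arbitrary finite group, $p>3$ and $P\in\Syl_p(G)$. We
begin by stating the known results that we need. In the first, $p$-solvability
in~(a) follows from \cite[Thm~3.2]{NTV} and \cite[Thm~1.1]{GMN}; the rest is
Theorem~A, Section~2 and the closing remark of \cite{MR}.

\begin{thm}[Malle--Rizo]   \label{thm:MR}
 \leavevmode
 \begin{enumerate}[\rm(a)]
  \item If $G$ satisfies {\rm(iii)}, then it satisfies {\rm(ii)} and is
   $p$-solvable.
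  \item Condition {\rm(i)} implies {\rm(iii)} if all non-abelian composition
   factors of $G$ of order divisible by $p$ have Property~$(*)$, and in
   particular if $G$ is $p$-solvable.
  \item A non-abelian simple group of order divisible by $p$ which is not of Lie
   type in characteristic $p$ has Property~$(*)$.
 \end{enumerate}
\end{thm}

\begin{lem}   \label{lem:psolv}
 Let $G$ be $p$-solvable with $d_{\chi1_G}\ne0$ for all $\chi\in\Irr_{p'}(G)$.
 Then every non-trivial $\vhi\in\IBr(G)$ has degree divisible by $p$, and
 $\norm GP=P$.
\end{lem}

\begin{proof}
The first assertion follows from the Fong--Swan theorem. For odd $p$ it is
equivalent to the second, by the main result of \cite{NT10}.
\end{proof}

In the next lemma, $p$-permutation lattices are taken over a sufficiently large
complete discrete valuation ring with residue characteristic $p$.

\begin{lem}   \label{lem:broue}
 Let $\Gamma$ be a finite group and $R\in\Syl_p(\Gamma)$. Assume that
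 $\norm\Gamma R=R\times Z$ with $Z$ central in $\Gamma$. Let $M$ be a
 $\Gamma$-lattice on which $Z$ acts by scalars. If $R$ permutes a basis of $M$ and
 fixes $k\ge1$ of its members, then some $\zeta\in\Irr_{p'}(\Gamma)$ has
 multiplicity at least $k$ in the character of $M$.
\end{lem}

\begin{proof}
The Brauer quotient $M(R)$ is a direct sum of $k$ copies of a one-dimensional
module for $\norm\Gamma R/R\cong Z$. By \cite[Thm~3.2]{Br}, $M$ has $k$ isomorphic
indecomposable direct summands whose Brauer quotient at $R$ is this module. Such a
summand has rank congruent to $1$ modulo $p$, so its character has an irreducible
constituent of $p'$-degree.
\end{proof}

\begin{thm}   \label{thm:reduction}
 If $G$ satisfies {\rm(ii)}, then $G$ is $p$-solvable.
\end{thm}

\begin{proof}
Let $G$ be a counterexample of minimal order.
\medskip

\textit{Step 1. The group $G$ has a unique minimal normal subgroup $N$. We have
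$N=S^t$ with $S$ simple of Lie type in characteristic $p$, and $G/N$ is
$p$-solvable.}
Condition (ii) is inherited by quotients, so all proper quotients of $G$ are
$p$-solvable. Hence there is a unique minimal normal subgroup $N=S^t$, and $S$ is
non-abelian of order divisible by $p$. If $S$ had Property~$(*)$, then $G$ would be
$p$-solvable by Theorem~\ref{thm:MR}(b) and~(a). Now use Theorem~\ref{thm:MR}(c).
\medskip

\textit{Step 2. We have $d_{\chi1_G}=1$ for all $\chi\in\Irr_{p'}(G)$, and the
conclusions of Lemma~\ref{lem:psolv} hold for $G/N$.}
As $\cent GN=1$, we have $G\le\Aut(S)\wr\fS_t$. By~\eqref{eq:cent},
$\cent GP\le\cent G{P\cap N}\le P$. So $B_0(G)$ is the only block of maximal defect,
and it contains all of $\Irr_{p'}(G)$. In particular Lemma~\ref{lem:psolv} applies
to $G/N$.
\medskip

Let $\ga$ be as in Section~\ref{sec:simple}. After conjugating in
$\Aut(S)\wr\fS_t$ we may assume that $P\le S\langle\ga\rangle\wr\fS_t$. Choose
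$\tau\in\Irr_{p'}(S)$ as in Theorem~\ref{thm:cong}, and put $d=d_{\tau1_S}$ and
$\eta=\tau\times\cdots\times\tau\in\Irr_{p'}(N)$. The stabiliser $I$ of $\eta$ in
$G$ contains $P$, and $I\le A\wr\fS_t$, where $A$ is the stabiliser of $\tau$ in
$\Aut(S)$.
\medskip

\textit{Step 3. We have $d\not\equiv0\pmod p$.}
Since $N$ is perfect and $p\nmid\eta(1)$, the character $\eta$ extends to $NP$.
Inducing an extension to $G$, we find some $\chi\in\Irr_{p'}(G)$ above $\eta$. The
irreducible constituents of $\chi^\circ$ with $N$ in their kernel, counted with
multiplicity, have total degree $d^{\,t}\chi(1)/\eta(1)$. By Step~2 the trivial one
occurs once and all others have degree divisible by $p$. So this total degree is
prime to $p$.
\medskip

The Sylow $p$-subgroups of $A/S$ are cyclic, so the obstruction to extending
$\tau$ to $A$ has order prime to $p$. Hence there is a central extension $\hat A$ of
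$A$ by a cyclic $p'$-group $Z$, containing $S$ as a normal subgroup, such that
$\tau$ extends to some $\hat\tau\in\Irr(\hat A)$. We identify $\ga$ with its lift of
$p$-power order, and put $D=\hat A/S$.
\medskip

\textit{Step 4. The Brauer character $\hat\tau^\circ$ contains the Brauer character
of a module $V$ for the $p'$-group $D/\bO^{p'}(D)$ with $\dim V\ge2$.}
Let $V_1$ be the direct sum of those modular composition factors of $\hat\tau$ on
which $S$ acts trivially. It is a semisimple $D$-module of dimension $d$.

By the structure of $\Out(S)$ (see \cite[Thm~2.5.12]{GLS}), we have
$D=D_0\rtimes\langle\ga\rangle$ with $D_0$ a $p'$-group, and $E=[D_0,\ga]$ maps into
the group of outer diagonal automorphisms. The latter group is cyclic or a Klein
four-group, and in the second case it is centralised by $\ga$ as $p>3$. Since
$E=[E,\ga]$, the image of $E$ is cyclic in either case. So $E$ is abelian and
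$\cent E\ga=1$. Consequently $\ga$ fixes no non-trivial linear character of $E$, and
the space $V$ of $E$-fixed points on $V_1$ satisfies $\dim V\equiv d\pmod p$.

The group $\bO^{p'}(D)/E=E\langle\ga\rangle/E$ is a normal $p$-subgroup of $D/E$, so
it acts trivially on the semisimple module $V$. By Step~3 and the choice of $\tau$
we have $d\not\equiv0,1\pmod p$, whence $\dim V\ge2$.
\medskip

\textit{Step 5. The contradiction.}
Take the preimage of $I$ in $\hat A\wr\fS_t$, and factor out the kernel of the
product map $Z^t\to Z$. This gives a central extension $\hat I$ of $I$ by $Z$, with
$N\lhd\hat I$. The $t$th tensor power of a representation affording $\hat\tau$, with
$\fS_t$ permuting the factors, affords an extension $\hat\eta\in\Irr(\hat I)$ of
$\eta$.

As $V$ is a module for a $p'$-group, it lifts to a lattice. Let $M$ be the $t$th
tensor power of this lattice. It is a lattice for $\Gamma=\hat I/N$; let $\mu$ be
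its character. The Brauer character of a tensor power depends only on the Brauer
character of the given module. So Step~4 shows that $\hat\eta^\circ$ contains
$\mu^\circ$. In particular $Z$ acts on $M$ by the same scalars as in $\hat\eta$.

Let $R\in\Syl_p(\Gamma)$ lie over $PN/N$. By Step~2, $\norm\Gamma R=R\times Z$.
Since $P\le S\langle\ga\rangle\wr\fS_t$ and $S\langle\ga\rangle$ acts trivially on the
lift of $V$, the group $R$ acts on $M$ just by permuting the tensor factors. So it
permutes a basis of pure tensors, and fixes the $\dim V\ge2$ basis vectors of the
form $v\otimes\cdots\otimes v$. By Lemma~\ref{lem:broue} there is
$\zeta\in\Irr_{p'}(\Gamma)$ with $[\mu,\zeta]\ge2$.

Now $\theta=\hat\eta\bar\zeta$ is irreducible by Gallagher's theorem, and has $Z$ in
its kernel. So $\theta\in\Irr_{p'}(I)$ lies over $\eta$. Moreover $\theta^\circ$
contains $(\mu\bar\zeta)^\circ$, which contains the trivial Brauer character at least
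twice. By the Clifford correspondence $\chi=\theta^G$ is irreducible, and it has
$p'$-degree since $P\le I$. Then $d_{\chi1_G}\ge d_{\theta1_I}\ge2$, contradicting
Step~2.
\end{proof}

\begin{proof}[Proof of Theorem A, Corollary B and Theorem D]
If $G$ satisfies (ii), then it is $p$-solvable by Theorem~\ref{thm:reduction}, and
so satisfies (iii) by Theorem~\ref{thm:MR}(b). The converse is
Theorem~\ref{thm:MR}(a). This proves Theorem~A.

If $d_{\chi1_G}=1$ for all $\chi\in\Irr_{p'}(G)$, then $G$ is again $p$-solvable, and
$\norm GP=P$ by Lemma~\ref{lem:psolv}. Conversely, if $\norm GP=P$, then $B_0(G)$ is
the only block of maximal defect and Theorem~\ref{thm:MR}(a) applies. This proves
Corollary~B.

Finally, Theorem~D follows from Proposition~\ref{prop:large} and
Theorem~\ref{thm:MR}.
\end{proof}

\end{document}
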